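\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\excess}{excess}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title[Order and excess of the bipartite giant: a short proof]{Order and excess of the giant component of random bipartite graphs near the critical point: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(n,n,p)$ be the binomial random bipartite graph with $p=\frac{1+\epsilon}{n}$, where $\epsilon\to0$ and $\epsilon^3n\to\infty$. Do, Erde, Kang and Missethan located the order of its giant component to within $\frac1{50}n^{2/3}$, showed that no other component has more than $n^{2/3}$ vertices, and found the asymptotic excess of the giant. Their proof rests on the enumeration of connected bipartite graphs and on repeated sprinkling. We give a short proof of these results, with sharper error terms, which uses neither. It consists of one concentration estimate for a union of independent random sets, followed by a deterministic analysis of a graph search.
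\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and motivation}
The study of the phase transition in random graphs goes back to Erd\H{o}s and R\'enyi \cite{ER}, who found that a giant component appears when the average degree passes one. Bollob\'as \cite{Bollobas} and {\L}uczak \cite{Luczak} described how it emerges in the \emph{weakly supercritical regime}, where
\begin{equation}\label{e:regime}
p=\frac{1+\epsilon}{n},\qquad \epsilon=\epsilon(n)\to0,\qquad \epsilon^3n\to\infty.
\end{equation}
Here the largest component of $G(n,p)$ has, with probability tending to one (whp), order $(2+o(1))\epsilon n$ and excess $\left(\frac23+o(1)\right)\epsilon^3n$. The \emph{excess} of a component is its number of edges minus its number of vertices.

We are concerned with the bipartite model $G(n_1,n_2,p)$. It has partition classes $N_1$ and $N_2$ of sizes $n_1$ and $n_2$, and the pairs in $N_1\times N_2$ are edges independently with probability $p$. We write $L_1$ and $L_2$ for the largest and second largest components of $G(n,n,p)$. Johansson \cite{Johansson} found the critical point of this model. In the regime \eqref{e:regime}, a theorem of Kang, Koch and Pach\'on \cite{KKP} gives that whp $L_1$ has $(2+o(1))\epsilon n$ vertices in each class and $|L_2|=o(\epsilon n)$.

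Much more precise results were obtained by Do, Erde, Kang and Missethan \cite{DEKM}. To state them, define $\epsilon'\in(0,1)$ and $m$ by
\begin{equation}\label{e:m}
(1-\epsilon')e^{\epsilon'}=(1+\epsilon)e^{-\epsilon}\qquad\text{and}\qquad m=\frac{\epsilon+\epsilon'}{1+\epsilon}\,n .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{DEKM}}]\label{t:giant}
Assume \eqref{e:regime}. With probability $1-O\big((\epsilon^3n)^{-1/6}\big)$,
\[
\big||L_1|-2m\big|<\tfrac1{50}n^{2/3},\qquad |L_2|\le n^{2/3}\qquad\text{and}\qquad |L_1\cap N_1|=\left(1\pm2\sqrt\epsilon\right)|L_1\cap N_2|.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{DEKM}}]\label{t:excess}
Assume \eqref{e:regime}. Whp $\excess(L_1)=\left(\frac43+o(1)\right)\epsilon^3n$.
\end{theorem}

The proof in \cite{DEKM} first estimates the number of connected bipartite graphs of each order and excess. It then counts the vertices in small components by moment calculations and merges the large components by sprinkling. The excess is followed through many further rounds of sprinkling.

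For $G(n,p)$, Nachmias and Peres \cite{NP} and Bollob\'as and Riordan \cite{BRwalk} showed that counting can be replaced by the analysis of an exploration process. Such processes have since been used to prove central limit theorems for the giant of $G(n,n,p)$ by Shabanov and Zakharov \cite{SZ}, and of stochastic block models by Clancy \cite{Clancy}. These last two papers work at a fixed distance above the critical point, and they take the existence and uniqueness of the giant as known.

\subsection{Main results}
We give a short, self-contained proof of the following statement, which contains both theorems.

\begin{theorem}\label{t:main}
Assume \eqref{e:regime}, and let $\omega=\omega(n)\ge1$ satisfy $\omega=o\big(\sqrt{\epsilon^3n}\big)$. With probability $1-O(\omega^{-2})$ the following hold, all implied constants being absolute.
\begin{enumerate}[(i)]
\item $|L_1\cap N_i|=m+O\big(\omega\sqrt{n/\epsilon}\big)$ for $i=1,2$.
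\item $|L_1\cap N_1|-|L_1\cap N_2|=O\big(\omega\sqrt{\epsilon n}\big)$.
\item $|L_2|=O\big(\omega\sqrt{n/\epsilon}\big)$.
\item $\excess(L_1)=(\epsilon-\epsilon')m+O\big(\omega\sqrt{\epsilon^3n}\big)$.
\end{enumerate}
\end{theorem}

To recover Theorems \ref{t:giant} and \ref{t:excess}, note that taking logarithms in \eqref{e:m} and expanding gives $\epsilon'=\epsilon-\frac23\epsilon^2+O(\epsilon^3)$. Hence
\begin{equation}\label{e:asymptotics}
m=(2+o(1))\epsilon n\qquad\text{and}\qquad(\epsilon-\epsilon')m=\left(\tfrac43+o(1)\right)\epsilon^3n .
\end{equation}
Now take $\omega=c(\epsilon^3n)^{1/6}$ for a small constant $c>0$, so that $\omega\sqrt{n/\epsilon}=cn^{2/3}$. Parts (i) and (iii) give the required bounds on $|L_1|$ and $|L_2|$. Parts (i) and (ii) give $|L_1\cap N_1|/|L_1\cap N_2|=1+O(n^{-1/3})=1+o(\epsilon)$. This is Theorem \ref{t:giant}, with the smaller failure probability $O\big((\epsilon^3n)^{-1/3}\big)$. Theorem \ref{t:excess} follows from (iv) and \eqref{e:asymptotics}.

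\subsection{Key proof ideas}
We explore the graph one vertex at a time, as in Martin-L\"of \cite{ML}, Karp \cite{Karp} and Aldous \cite{Aldous}, until a large component has been found, and we observe that what remains is subcritical. This plan is that of \cite{NP} and of \cite{BRwalk}, which is the closest earlier work. The function $g$ and the rescaled martingale of Section \ref{s:pre} also have their counterparts in \cite{BRwalk}.

In a bipartite graph the exploration is two-dimensional, since there are $x$ explored vertices in $N_1$ and $y$ in $N_2$. The proof is short because we never need to know which path $(x,y)$ follows. We pad each revealed neighbourhood so that it becomes a binomial random subset of an entire class. Apart from the vertices at which components are started, the search has then seen about $f(y)$ vertices of $N_1$ and $f(x)$ vertices of $N_2$, where $f(t)=n(1-e^{-pt})$, whatever the order of exploration. This device is a form of Sellke's construction for epidemics \cite{Sellke}. Comparing a search with a process that ignores the starting vertices is an idea of Janson and Luczak \cite{JL}, and a separate time parameter for each class is used in \cite{Clancy}.

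Two elementary observations then deal with the second dimension. Firstly, just before and just after the large component is explored, $x$ is close to $f(y)$ and $y$ is close to $f(x)$. As $f$ is increasing, $x$ and $y$ must be close to each other, and hence to one of the fixed points $0$ and $m$ of $f$. This gives the order and the balance together. Secondly, as in Spencer \cite{Spencer} and Aldous \cite{Aldous}, the excess is governed by the number of pairs which the search leaves untested. This number is a sum along the path of $(x,y)$, and the part of it which involves both coordinates telescopes.

\subsection{Overview of the paper}
Section \ref{s:pre} fixes notation and proves two simple probabilistic estimates. In Section \ref{s:explore} we analyse the exploration, and in Section \ref{s:proof} we deduce Theorem \ref{t:main}. Section \ref{s:discuss} derives a symmetry rule conjectured in \cite{DEKM} and closes with a question.

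\section{Preliminaries}\label{s:pre}
From now on $\epsilon$, $p$ and $\omega$ are as in Theorem \ref{t:main}, and $n$ is sufficiently large. The notation $A\approx B$ means $A=(1+o(1))B$. We set
\[
\Delta=\omega\sqrt{\epsilon n},\qquad T=\lceil3\epsilon n\rceil,\qquad f(t)=n\left(1-e^{-pt}\right),\qquad g(t)=f(t)-t .
\]
Our assumptions give $\Delta\to\infty$ and $\Delta=o(\epsilon^2n)$, so that $\Delta/\epsilon=o(m)$.

By \eqref{e:m} we have $pm=\epsilon+\epsilon'$ and $e^{-pm}=\frac{1-\epsilon'}{1+\epsilon}=1-\frac mn$. Thus $g(0)=g(m)=0$. By the error formula for linear interpolation, for each $t\in[0,T]$ there is a $\xi\in[0,T]$ with $g(t)=-\frac12g''(\xi)\,t(m-t)$. Since $-g''(\xi)=np^2e^{-p\xi}\approx\frac1n$, we obtain
\begin{equation}\label{e:parabola}
g(t)\approx\frac{t(m-t)}{2n}\qquad\text{uniformly for }t\in[0,T].
\end{equation}
In particular $g\ge0$ on $[0,m]$, $g=O(\epsilon^2n)$ on $[0,T]$, and $g(T)\approx-\frac32\epsilon^2n$. Moreover, one of $t$ and $|m-t|$ is at least $\frac m2\approx\epsilon n$, and so
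\begin{equation}\label{e:zeros}
\min\{t,|m-t|\}=O\big(|g(t)|/\epsilon\big)\qquad\text{for }t\in[0,T].
\end{equation}

Besides the inequalities of Markov and Chebyshev, we use only Doob's maximal inequality \cite{Doob}: a martingale $M_0,\dots,M_T$ satisfies $\mathbb P(\max_t|M_t|\ge z)\le\mathbb E(M_T^2)/z^2$ for all $z>0$. A \emph{$p$-random subset} of a set contains each element independently with probability $p$.

\begin{lemma}\label{l:union}
Let $S_1,\dots,S_T$ be independent $p$-random subsets of a set of size $n$, and let $F(t)=|S_1\cup\dots\cup S_t|$. With probability $1-O(\omega^{-2})$ we have $|F(t)-f(t)|\le\Delta$ for all $t=0,1,\dots,T$.
\end{lemma}

\begin{proof}
Let $q=1-p$ and $U_t=n-F(t)$. Then $U_t\sim\Bin(n,q^t)$ and $\mathbb E(U_{t+1}\mid S_1,\dots,S_t)=qU_t$. Hence $M_t=q^{-t}U_t-n$ is a martingale with $\mathbb E(M_T^2)=n(q^{-T}-1)=O(\epsilon n)$. By Doob's inequality, with probability $1-O(\omega^{-2})$ we have $|M_t|\le\frac\Delta2$ for all $t\le T$. In that case, since $0\le e^{-pt}-q^t\le t(e^{-p}-q)\le Tp^2$,
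\[
|F(t)-f(t)|=\left|U_t-ne^{-pt}\right|\le q^t|M_t|+nTp^2\le\tfrac\Delta2+o(1)\le\Delta.\qedhere
\]
\end{proof}

The second estimate is the standard first moment bound on the number of paths.

\begin{lemma}\label{l:subcritical}
If $pn_1,pn_2\le1-\frac\epsilon2$ and $k>0$, then $G(n_1,n_2,p)$ has a component of order at least $k$ with probability at most $\frac{4n}{\epsilon k^2}$.
\end{lemma}

\begin{proof}
We count paths with a designated first vertex, including those of length zero. Their expected number is at most $2n\sum_{\ell\ge0}\left(1-\frac\epsilon2\right)^\ell=\frac{4n}\epsilon$. A component of order at least $k$ contains at least $k^2$ of them, one for each ordered pair of its vertices. Now apply Markov's inequality.
\end{proof}

\section{Exploring $G(n,n,p)$}\label{s:explore}
\subsection{The exploration process}
Fix an ordering of the vertices. Each vertex is \emph{unseen}, \emph{active} or \emph{explored}, and it is \emph{seen} in the last two cases. Initially all vertices are unseen. A moment at which no vertex is active is called a \emph{pause}. We repeat the following until all vertices are explored.
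\begin{itemize}
\item At a pause, make the first unseen vertex active and call it a \emph{root}.
\item Otherwise take a \emph{step}. Let $u$ be the first active vertex. For every unseen vertex $v$ of the opposite class, \emph{test} whether $uv$ is an edge, and if so make $v$ active. Then declare $u$ explored.
\end{itemize}
Between two consecutive pauses exactly one component is explored, and the successful tests form a spanning tree of it. No pair is tested twice. Given the results of the tests made so far, the untested pairs are edges independently with probability $p$.

At each step we also record a subset of the class opposite to $u$. It consists of the vertices made active in this step, together with a fresh $p$-random subset of the vertices of that class which had been seen before. This padding has no effect on the process. Conditionally on everything that happened earlier, the recorded set is a $p$-random subset of the whole class. Therefore the $n$ sets recorded in $N_i$ during the process, taken in order, are independent $p$-random subsets of $N_i$. Let $F_i(t)$ be the size of the union of the first $t$ of them. By Lemma \ref{l:union}, the event
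\[
\mathcal E:\qquad|F_i(t)-f(t)|\le\Delta\quad\text{for }i=1,2\text{ and }t=0,1,\dots,T
\]
has probability $1-O(\omega^{-2})$.

At any moment, let $x$ and $y$ be the numbers of explored vertices in $N_1$ and $N_2$, and let $a$ and $b$ be the numbers of active vertices in $N_1$ and $N_2$. So far $y$ sets have been recorded in $N_1$ and $x$ sets in $N_2$. A vertex is seen if and only if it lies in one of these sets or is a root. Hence
\begin{equation}\label{e:identity}
x+a=F_1(y)+r_1\qquad\text{and}\qquad y+b=F_2(x)+r_2,
\end{equation}
where $r_i\ge0$ counts the roots chosen so far in $N_i$ which lie in none of these sets. The sum $r=r_1+r_2$ grows by one when a root is chosen, and it cannot grow in a step.

\subsection{The first large component}
Let $L$ be the component during whose exploration $x+y$ first exceeds $\frac m2$. Let $(x_0,y_0)$ and $(x_1,y_1)$ be the values of $(x,y)$ at the pauses immediately before and after the exploration of $L$. Thus
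\begin{equation}\label{e:L}
x_0+y_0\le\tfrac m2<x_1+y_1,\qquad|L\cap N_1|=x_1-x_0,\qquad|L\cap N_2|=y_1-y_0 .
\end{equation}
The rest of this section is deterministic. We first show that the roots in \eqref{e:identity} can be ignored.

\begin{lemma}\label{l:roots}
Suppose that $\mathcal E$ holds. From the pause before $L$ to the pause after it, both included, we have $x,y\le T$ and
\begin{equation}\label{e:seen}
x+a=f(y)+O(\Delta),\qquad y+b=f(x)+O(\Delta).
\end{equation}
\end{lemma}

\begin{proof}
At the pause before $L$ we have $a=b=0$ and $x_0,y_0\in[0,m]$. Adding the two equations in \eqref{e:identity} gives
\[
r=x_0-F_2(x_0)+y_0-F_1(y_0)\le2\Delta-g(x_0)-g(y_0)\le2\Delta .
\]
Only one root is chosen before the next pause, so $r\le2\Delta+1$ throughout the period in question. Whenever $x,y\le T$ in this period, \eqref{e:identity} shows that the number of seen vertices in $N_i$ is at most
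\[
F_i(T)+r\le T+g(T)+3\Delta+1\le T,
\]
because $g(T)\approx-\frac32\epsilon^2n$ and $\Delta=o(\epsilon^2n)$. The next step explores a vertex which is already seen, so $x,y\le T$ after that step too. By induction $x,y\le T$ throughout, and then \eqref{e:seen} follows from \eqref{e:identity}, the event $\mathcal E$ and the bound on $r$.
\end{proof}

\begin{lemma}\label{l:pauses}
If $\mathcal E$ holds, then
\begin{equation}\label{e:pauses}
x_0,y_0=O(\Delta/\epsilon),\qquad x_1,y_1=m+O(\Delta/\epsilon),\qquad x_j-y_j=O(\Delta)\quad\text{for }j=0,1 .
\end{equation}
\end{lemma}

\begin{proof}
At either of the two pauses, \eqref{e:seen} reads $x=f(y)+O(\Delta)$ and $y=f(x)+O(\Delta)$. Subtracting,
\[
(x-y)+\big(f(x)-f(y)\big)=O(\Delta).
\]
Since $f$ is increasing, the two brackets have the same sign, and so $x-y=O(\Delta)$. It follows that $g(x)=f(x)-x=O(\Delta)$. By \eqref{e:zeros}, either $x$ and $y$ are both $O(\Delta/\epsilon)$, or they are both $m+O(\Delta/\epsilon)$. As $\Delta/\epsilon=o(m)$, the inequalities in \eqref{e:L} force the first alternative for $(x_0,y_0)$ and the second for $(x_1,y_1)$.
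\end{proof}

\subsection{Untested pairs}
Let $Q$ be the number of pairs in $(L\cap N_1)\times(L\cap N_2)$ which are not tested.

\begin{lemma}\label{l:untested}
If $\mathcal E$ holds, then
\begin{equation}\label{e:untested}
pQ=(\epsilon-\epsilon')m+O(\epsilon\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Such a pair is untested if and only if, when the first of its two vertices is explored, the other is already active. So each step in the exploration of $L$ contributes to $Q$ the number of active vertices in the opposite class just before the step. By \eqref{e:seen}, this contribution is
\begin{align*}
b&=g(x)+(x-y)+O(\Delta)&&\text{if the step increases }x,\\
a&=g(y)+(y-x)+O(\Delta)&&\text{if the step increases }y.
\end{align*}
In both cases the middle term differs by exactly $\frac12$ from the change in $\frac12(x-y)^2$ during the step. Summing over the at most $2T$ steps, we get
\[
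Q=\sum_{x=x_0}^{x_1-1}g(x)+\sum_{y=y_0}^{y_1-1}g(y)+\frac{(x_1-y_1)^2-(x_0-y_0)^2}2+O(\Delta\epsilon n).
\]
By \eqref{e:pauses}, the fraction is $O(\Delta^2)=O(\Delta\epsilon n)$. Since $|g'|\le1$, replacing each sum by the corresponding integral costs $O(T)$. By \eqref{e:pauses} again, moving the limits of integration to $0$ and $m$ costs $O(\Delta/\epsilon)\cdot O(\epsilon^2n)$. Hence $Q=2\int_0^mg(t)\,dt+O(\Delta\epsilon n)$. Finally, using $f(m)=m$ and $pm=\epsilon+\epsilon'$,
\[
2p\int_0^mg(t)\,dt=2pnm-2f(m)-pm^2=(2\epsilon-pm)m=(\epsilon-\epsilon')m.\qedhere
\]
\end{proof}

\section{Order and excess of the giant component: proof of Theorem \ref{t:main}}\label{s:proof}
The results of the tests made up to the pause after $L$ determine the vertex set of $L$ and the numbers $x_0,y_0,x_1,y_1$ and $Q$. By Lemmas \ref{l:pauses} and \ref{l:untested}, these numbers satisfy \eqref{e:pauses} and \eqref{e:untested} with probability $1-O(\omega^{-2})$. We condition on any outcome of these tests for which they do. We do not condition on $\mathcal E$ itself, so the pairs not yet tested are still edges independently with probability $p$.

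\subsection{Largest and second largest components: parts (i)--(iii)}
Note that $\Delta/\epsilon=\omega\sqrt{n/\epsilon}$. By \eqref{e:L} and \eqref{e:pauses}, the component $L$ satisfies the estimates in (i) and (ii), and the components explored before it have $x_0+y_0=O(\Delta/\epsilon)$ vertices in total. The remaining components are those of the graph induced on the unseen vertices. This graph is distributed as $G(n-x_1,n-y_1,p)$, and both $p(n-x_1)$ and $p(n-y_1)$ are
\[
p(n-m)+o(\epsilon)=1-\epsilon'+o(\epsilon)\le1-\tfrac\epsilon2 .
\]
By Lemma \ref{l:subcritical}, it has a component of order at least $\Delta/\epsilon$ with probability at most $4\epsilon n/\Delta^2=4\omega^{-2}$. Outside this event, every component other than $L$ has order $O(\Delta/\epsilon)=o(m)$. Then $L=L_1$, and (i)--(iii) hold.

\subsection{The excess: part (iv)}
The edges of $L$ are those of the spanning tree found by the search, together with those among the $Q$ untested pairs. Hence $\excess(L)+1\sim\Bin(Q,p)$. By \eqref{e:untested} and \eqref{e:asymptotics}, this variable has variance at most $pQ=O(\epsilon^3n)$. By Chebyshev's inequality, with probability $1-O(\omega^{-2})$ it lies within $\omega\sqrt{\epsilon^3n}=\epsilon\Delta$ of $pQ$. Together with \eqref{e:untested}, this gives (iv) and completes the proof of Theorem \ref{t:main}.\qed

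\section{Discussion}\label{s:discuss}
The paper \cite{DEKM} also contains separate results on the small tree, unicyclic and complex components (Theorems 1.7--1.9 there), which it uses on the way to Theorems \ref{t:giant} and \ref{t:excess}. Our argument does not need them, and we have not reproved them. It does, however, describe the graph left after deleting the giant, by the usual duality argument.

\begin{corollary}\label{c:symmetry}
Assume \eqref{e:regime}. There are integers $n^\pm=(1-2\epsilon+o(\epsilon))n$ and a coupling under which whp, after relabelling the vertices within each class,
\[
G(n^-,n^-,p)\subseteq G(n,n,p)-L_1\subseteq G(n^+,n^+,p).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{t:main} we can choose $n^\pm=n-m+o(\epsilon n)$ so that whp the largest component is unique and misses between $n^-$ and $n^+$ vertices of each class. Fix a vertex set $W$ which misses $n_1,n_2\in[n^-,n^+]$ vertices of the two classes, and condition on $W$ being the vertex set of the unique largest component. Whether $W$ spans a component depends only on the pairs meeting $W$. So the rest of the graph is distributed as $G(n_1,n_2,p)$ conditioned to have no component of order at least $|W|\approx4\epsilon n$. By Lemma \ref{l:subcritical}, this condition has probability $1-O\big((\epsilon^3n)^{-1}\big)$, uniformly in $W$. The rest of the graph can therefore be coupled to agree whp with $G(n_1,n_2,p)$, which lies between $G(n^-,n^-,p)$ and $G(n^+,n^+,p)$ in the obvious coupling.
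\end{proof}

Since $pn^\pm=1-\epsilon+o(\epsilon)$, this is the symmetry rule proposed in \cite[Conjecture 6.3]{DEKM}, with $p^\pm=p$.

Our proof uses $|N_1|=|N_2|$ through the fact that the same function $f$ appears in both halves of \eqref{e:seen}. The identity \eqref{e:identity} holds for classes of any sizes, so it may also be of use for unequal classes, a case raised in \cite{DEKM}.

\begin{question}
Let $p=(1+\epsilon)/\sqrt{n_1n_2}$. For which $n_1$, $n_2$ and $\epsilon$ does an analogue of Theorem \ref{t:main} hold in $G(n_1,n_2,p)$, in particular when $n_1/n_2\to0$?
\end{question}

\end{document}
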